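\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathfrak D}
\newcommand{\s}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\fa}{\mathbf a}
\newcommand{\fb}{\mathbf b}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HFa}{\widehat{\mathrm{HF}}}
\newcommand{\HFt}{\widetilde{\mathrm{HF}}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\On}{\mathrm O(n)}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
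\newcommand{\im}{\operatorname{Im}}

\title{Sign assignments and orientations of Heegaard Floer moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the existence and uniqueness theorem for sign assignments from bigons and rectangles to all Whitney disks in all Heegaard diagrams, and compute the signs in the Pin group. We show that they give both the canonical orientations of Abouzaid--Manolescu and the preferred orientation system of Ozsv\'ath--Szab\'o. As a result, the combinatorial Heegaard Floer homology over $\Z$ of Ozsv\'ath--Stipsicz--Szab\'o agrees with the analytic one for every closed oriented 3--manifold.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer groups of a closed oriented 3--manifold $Y$ were introduced by Ozsv\'ath and Szab\'o \cite{OS1,OS2} through counts of holomorphic disks. Counting over $\Z$ requires a coherent orientation system. For each spin$^c$ structure there are $2^{b_1(Y)}$ of these up to equivalence, and they can give different groups. A \emph{preferred} system was selected in \cite[Theorem~10.12]{OS2} by a condition on $\HF^\infty$ with twisted coefficients. We write $\HFa(Y;\Z)$ for the group it defines. More recently, Abouzaid and Manolescu \cite{AM} constructed \emph{canonical} orientations from Pin structures on the Heegaard tori. They expect these to give the preferred system, and leave this open.

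A third source of signs is combinatorial. Sarkar and Wang \cite{SW} showed that the differential of a nice diagram counts empty bigons and rectangles. Building on \cite{nice}, Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} axiomatized signs for these two shapes. Their main theorem says that such a \emph{sign assignment} exists and is unique up to gauge equivalence. From it they obtain a group $\HFt(\DD;\Z)$ for each nice diagram $\DD$, and a stable invariant $\HFa_{\rm st}(Y;\Z)$. Their theorem does not cover other domains, and it does not relate these groups to $\HFa(Y;\Z)$. For the signs of \cite{MOST} on grid diagrams, comparisons with the analytic theory are due to Sarkar \cite{Sar} and Eftekhary \cite{Eft}, and for grids in lens spaces to Xiao \cite{Xiao}.

In this paper we remove the restriction to bigons and rectangles, and we prove that all three choices of signs agree. Our strategy is to replace formal flows by linear data. Once the curves of a diagram are ordered and oriented, a Whitney disk determines a Cauchy--Riemann operator with framed boundary conditions, which we call a \emph{framed strip}. A \emph{local orientation system} orients all framed strips at once, continuously and compatibly with gluing (Definition~\ref{def:local}). It therefore orients the moduli spaces of every diagram with $n$ curves of each type.

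\begin{thm}\label{thm:one}
For every $n$ there are exactly two local orientation systems up to isomorphism, a positive and a negative one. On empty bigons and rectangles the positive system gives the sign assignment of \cite{OSS}. The differential of the negative system is that of the positive one precomposed with $(-1)^{\rm gr}$, where ${\rm gr}$ is the $\Z/2\Z$--grading.
\end{thm}

The two systems thus have the same homology. They correspond to the two conventions for boundary degenerations noted in \cite[Remark~2.8]{OSS}.

\begin{thm}\label{thm:two}
The canonical orientations of \cite{AM} are given by a local orientation system. So is the preferred orientation system of \cite{OS2}, for every $Y$ and every spin$^c$ structure. In particular the two define isomorphic groups $\HFa$, $\HF^\pm$ and $\HF^\infty$.
\end{thm}

\begin{thm}\label{thm:three}
Let $\DD$ be any nice diagram with $b$ basepoints for a closed oriented 3--manifold $Y$. For any sign assignment,
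\[
\HFt(\DD;\Z)\cong \HFa(Y;\Z)\otimes(\Z\oplus\Z)^{\otimes(b-1)} .
\]
Moreover, $\HFa_{\rm st}(Y;\Z)$ is the stable class of $\HFa(Y;\Z)$.
\end{thm}

We also compute the signs. Theorem~\ref{thm:formula} expresses the sign of a rigid holomorphic curve, of any genus and with any number of boundary components, as a product in a Clifford algebra times the sign of the Jacobian of a period map. For polygons and annuli the result is purely combinatorial. This formula is proved for curves in general position that are regular for the product complex structure. Theorems~\ref{thm:one}--\ref{thm:three} carry no such restriction.

The use of the Pin group follows Gallais \cite{Gal}, who obtained the signs for grid diagrams from the spin extension of the symmetric group. The existence half of Theorem~\ref{thm:one} is a version of the standard capping construction \cite{FH,FOOO,Sei}. Orienting a bordered surface by degenerating it to disks is also a familiar device in that subject. We rely on the invariance theorems of \cite{AM}.

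Section~\ref{sec:two} contains the definitions, the sign formula and two examples. In Section~\ref{sec:three} we assume the results of Section~\ref{sec:two} and deduce Theorems~\ref{thm:two} and~\ref{thm:three}. The classification of local orientation systems and the sign formula are proved in Section~\ref{sec:four}.

\section{Sign assignments and local orientation systems}\label{sec:two}

\subsection{Bigons and rectangles}
Consider the Clifford algebra of $\R^n$ with the relation $v^2=|v|^2$. Its unit vectors generate the group $\Pin(n)$. This group double covers $\On$, with $v$ mapping to the reflection $r_v$ in $v^\perp$. The \emph{scalar part} and the \emph{vector part} of an element are its components along $1$ and along $e_1,\dots,e_n$ in the standard monomial basis.

A formal generator in the sense of \cite{OSS} is a permutation $\sigma$ together with the signs $\epsilon_i$ of the crossings of $\alpha_i$ with $\beta_{\sigma(i)}$. We record it as the matrix $X\in\On$ with $Xe_i=\epsilon_ie_{\sigma(i)}$. A formal flow is a bigon or a rectangle with labelled and oriented sides. In the boundary orientation, its $\alpha$--sides run from the initial generator to the terminal one. A sign assignment is a function $S$ from formal flows to $\{\pm1\}$ with the following property. The product $S(\phi_1)S(\phi_2)$ equals $1$ for an $\alpha$--type boundary degeneration, equals $-1$ for a $\beta$--type one, and takes opposite values on the two pairs of a square \cite[Definition~2.5]{OSS}.

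Take a polygon with convex corners from $X$ to $X'$. For a side on $\alpha_i$, put $\eta_i=1$ if the orientation of $\alpha_i$ is the boundary orientation, and $\eta_i=-1$ otherwise. If all sides carry the boundary orientation, then the initial corners are negative crossings and the terminal corners are positive. Hence in general $X^{-1}X'$ sends $\eta_ie_i$ to $-\eta_{i'}e_{i'}$, where $\alpha_{i'}$ contains the next $\alpha$--side. For a bigon or a rectangle $\phi$ this says that $X'=Xr_{v(\phi)}$, where $v(\phi)$ is the unit vector in the direction of $\sum\eta_ie_i$.

Fix a lift $\widetilde X\in\Pin(n)$ of each formal generator, and define $S_0$ by
\begin{equation}\label{eq:S0}
\widetilde X\cdot v(\phi)=S_0(\phi)\,\widetilde X' .
\end{equation}

\begin{lemma}\label{lem:S0}
The function $S_0$ is a sign assignment.
\end{lemma}

\begin{proof}
For consecutive flows from $X$ to $X''$ we have $\widetilde X\,v(\phi_1)v(\phi_2)=S_0(\phi_1)S_0(\phi_2)\widetilde X''$. In an $\alpha$--type degeneration $v(\phi_2)=v(\phi_1)$, and in a $\beta$--type degeneration $v(\phi_2)=-v(\phi_1)$. Flows with disjoint moving coordinates have orthogonal vectors, and these anticommute.

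The remaining defining squares come from a disk with one reflex corner, cut from that corner along either the $\alpha$--curve or the $\beta$--curve. (The other squares are consequences, by \cite[Lemma~2.9]{OSS}.) In each case the two pieces have exactly one $\alpha$--curve in common. After the $\alpha$--cut they induce opposite orientations on it, and after the $\beta$--cut the same orientation. So the scalar part $\langle v(\phi_1),v(\phi_2)\rangle$ of $v(\phi_1)v(\phi_2)$ is negative for one cut and positive for the other. Both products lift $X^{-1}X''$, so they are opposite.
\end{proof}

\subsection{Framed strips}
Let $Z=\R\times[0,1]$, with coordinate $z=t+is$.

\begin{defn}
A \textbf{framed strip} of power $n$ is a complex vector bundle of rank $n$ over $Z$, with a real Cauchy--Riemann operator $D$ and complex frames $\fa(t)$ over $s=0$ and $\fb(t)$ over $s=1$. The bundle is trivialized over each end. There $(D,\fa,\fb)$ is required to converge exponentially to $(\bar\partial,I,iX^{-1})$ for some $X\in\On$. The strip goes \textbf{from $X$ to $X'$} if these are the matrices at $-\infty$ and at $+\infty$.
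\end{defn}

We take the real spans of the frames as boundary conditions, so that $D\colon W^{1,2}\to L^2$ is Fredholm. An \emph{orientation} $\omega$ of $D$ is an orientation of its determinant line. Oriented strips can be glued to give $(D_1\#D_2,\omega_1\wedge\omega_2)$, and this operation is associative. For surjective operators, $\omega_1\wedge\omega_2$ is induced by the gluing isomorphism $\ker D_1\oplus\ker D_2\cong\ker(D_1\#D_2)$. See \cite{FH} and \cite[Section~11]{Sei}.

\begin{defn}\label{def:local}
A \textbf{local orientation system} of power $n$ consists of a double cover $\mathfrak O\to\On$, with deck transformation $o\mapsto-o$, and a bijection $T(D,\omega)\colon\mathfrak O_X\to\mathfrak O_{X'}$ for each oriented framed strip from $X$ to $X'$. We require that
\begin{enumerate}
\item $T(D,-\omega)=-T(D,\omega)$;
\item $T$ is invariant under isomorphism and is continuous in families, in which $X$ and $X'$ may vary;
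\item $T(D_1\#D_2,\omega_1\wedge\omega_2)=T(D_2,\omega_2)\circ T(D_1,\omega_1)$.
\end{enumerate}
An isomorphism of systems is an isomorphism of the covers that commutes with $T$.
\end{defn}

Here is the basic example of a framed strip. The function $\nu_0(z)=\cosh^{-2}(\pi z/4)$ has no zeros or poles on $Z$, and is positive on $s=0$. Its phase $\kappa(t)$ on $s=1$ turns clockwise from $i$ to $-i$. Let $v\in\R^n$ be a unit vector and $P_v$ the orthogonal projection onto it. The \emph{crossing} $Q_v$ from $X$ to $Xr_v$ is given by
\[
D=\bar\partial,\qquad \fa=I,\qquad \fb=\bigl(i(I-P_v)+\kappa P_v\bigr)X^{-1}.
\]
It is surjective and its kernel is spanned by $\nu_0v$. This section defines an orientation $\omega_v$, and we put $T_v=T(Q_v,\omega_v)$. A system is \emph{positive} if $T_vT_v=1$ for all $X$ and $v$, and \emph{negative} if $T_vT_v=-1$ for all $X$ and $v$. We write $\det X=(-1)^{|X|}$ with $|X|\in\{0,1\}$.

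\begin{thm}\label{thm:class}
Every local orientation system is positive or negative, and up to isomorphism there is exactly one of each kind. The positive one has $\mathfrak O=\Pin(n)$, and $T(D,\omega)$ is right multiplication by a lift $\gamma(D,\omega)$ of $X^{-1}X'$, with $\gamma(Q_v,\omega_v)=v$. The negative one is obtained from it by multiplying $T(D,\omega)$ by
\begin{equation}\label{eq:twist}
(-1)^{(\ind D+|X|-|X'|)/2}.
\end{equation}
\end{thm}

Now take a Heegaard diagram with $n$ ordered and oriented curves of each type. Choose the complex structure $j$ on $\Sigma$ so that the curves are real analytic and meet at right angles. We use almost complex structures that equal $\Sym^n(j)$ near the generators. The unit tangent vectors of the curves frame $\Ta$ and $\Tb$. A Whitney disk $u\colon Z\to\Sym^n(\Sigma)$, with $s=0$ mapping to $\Ta$, then gives a framed strip $D_u$ whose ends are formal generators.

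Orient $D_u$ by the $\omega$ for which $\widetilde X\gamma(D_u,\omega)=\widetilde X'$. By Definition~\ref{def:local} this is a coherent orientation system. A regular holomorphic disk of index one is counted with the sign $S(u)$ defined by
\begin{equation}\label{eq:Su}
\widetilde X\cdot\gamma(u)=S(u)\,\widetilde X',\qquad\text{where }\ \gamma(u)=\gamma(D_u,\partial_tu).
\end{equation}

\subsection{The sign of a holomorphic curve}\label{ss:formula}
Let $u$ be a regular $\Sym^n(j)$--holomorphic disk of index one. It corresponds to a curve in $\Sigma\times Z$ made of trivial strips and one further component $(f,p)\colon F\to\Sigma\times Z$. There is only one, since the nontrivial components can be translated independently. We include the corners in $F$. We say that $u$ is in \emph{general position} if the whole curve is embedded, the critical points of $f$ are simple, and each corner of $F$ maps to a single quadrant.

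Let $F$ have genus $g$ and boundary circles $C_1,\dots,C_r$. A critical point of $f$ on the boundary is the tip of a slit. Let $k_j$ be the number of tips on $C_j$, and number the circles so that those with $k_j$ even come first. On each circle choose a \emph{base corner}, at which an $\alpha$--arc begins.

The matrix $X^{-1}X'$ is a product $M_1\cdots M_r$, where $M_j$ moves only the vectors $e_i$ for which $C_j$ has an arc on $\alpha_i$. We select a lift $\gamma_j\in\Pin(n)$ of $M_j$ as follows.
\begin{itemize}
\item If $k_j$ is odd, the scalar part of $\gamma_j$ is positive.
\item If $k_j$ is even, the coefficient of $\eta e_i$ in $\gamma_j$ is positive. Here $f$ leaves the base corner along $\alpha_i$, with $\eta=1$ if it follows the orientation of $\alpha_i$ and $\eta=-1$ otherwise.
\end{itemize}
Lemma~\ref{lem:disk} will show that these coefficients are nonzero.

Moving the critical values deforms the pair $(F,f)$ without changing its domain. As the coordinate of a tip we use the length of its slit if it lies on an $\alpha$--curve, and minus this length if it lies on a $\beta$--curve. We list the tips on $C_1$ first, then those on $C_2$, and so on. On each circle we start at the base corner and go \emph{against} the boundary orientation. The real and imaginary parts of the interior critical values come last.

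On each deformed surface let $\theta$ be the bounded harmonic function that equals $0$ on the $\alpha$--arcs and $1$ on the $\beta$--arcs. The holomorphic form with imaginary part $d\theta$ has real periods. Let $\Per$ be the list of its periods over
\begin{equation}\label{eq:cycles}
C_2,\dots,C_r,\ A_1,A_1^*,\dots,A_g,A_g^* .
\end{equation}
Here the $C_j$ carry the boundary orientation and are pushed into the interior, and the remaining cycles form a symplectic basis with $A_i\cdot A_i^*=1$. At $u$ the form is $dp$, so $\Per$ vanishes there.

\begin{thm}\label{thm:formula}
If $u$ is regular, of index one and in general position, then $d\Per$ is invertible at $u$, and
\[
\gamma(u)=\operatorname{sgn}\det(d\Per)\cdot\gamma_r\cdots\gamma_2\gamma_1 .
\]
\end{thm}

\subsection{Two examples}\label{ss:examples}
\emph{Polygons.} If $F$ is a disk, there are no periods and no critical points, and regularity is automatic (Section~\ref{ss:covers}). Then $\gamma(u)$ is the lift of $X^{-1}X'$ whose vector part is a positive multiple of $\sum\eta_ie_i$. For a bigon or a rectangle $\phi$ this lift is $v(\phi)$, so $S(u)=S_0(\phi)$. In index one the factor \eqref{eq:twist} equals $\det X$, which is the sign of the generator. Thus Theorem~\ref{thm:one} follows from Lemma~\ref{lem:S0} and Theorems~\ref{thm:class} and~\ref{thm:formula}.

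\smallskip
\emph{Annuli and planar curves.} Suppose that $g=0$, $k_1=0$ and $k_2=\dots=k_r=1$. Every annulus as in Theorem~\ref{thm:formula} is of this kind. By the computation at the end of Section~\ref{sec:four}, the column of $d\Per$ belonging to the tip on $C_j$ lists the periods of a multivalued holomorphic function whose imaginary part is minus a Poisson kernel at that tip. By the Hopf lemma its periods over the circles other than $C_j$ are negative. Its periods over all $r$ circles add up to zero. So $d\Per$ has positive diagonal and is strictly diagonally dominant, and its determinant is positive. Hence $\gamma(u)=\gamma_1\cdots\gamma_r$, and the sign can be read off from the boundary of the curve.

\section{Comparison of the integral theories}\label{sec:three}

The orientations of \cite[Sections~3 and~4]{AM} come from translation invariant Pin structures on $\Ta$ and $\Tb$, by the construction of \cite[Section~11]{Sei}. (The coupled Spin structure of \cite{AM} removes an overall sign ambiguity, which does not affect the isomorphism type of the groups.) These Pin structures are the trivial ones in our frames. Therefore the orientation line of a generator, and the isomorphism attached to an oriented strip, are constructed from the framed linear data alone. The construction is continuous and compatible with gluing. In other words, it is a local orientation system. This proves the first statement of Theorem~\ref{thm:two}. Note that the opposite convention for the order of $\omega_1\wedge\omega_2$ is converted into ours by the factor $(-1)^{\mu(\mu-1)/2}$ in index $\mu$, which is trivial for $\mu=1$.

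We may thus use the following facts from \cite{AM} for local orientation systems.
\begin{itemize}
\item[(A1)] The Heegaard Floer groups of a closed 3--manifold, and the sutured Floer group of a balanced sutured manifold, do not depend on the admissible diagram \cite[Theorems~1.1 and~1.2]{AM}.
\item[(A2)] The moduli spaces of triangles carry compatible orientations. So counting triangles with a fixed cycle at one corner gives a chain map over $\Z$.
\end{itemize}

\subsection{The preferred orientation system}
Let $\DD$ be a diagram of $Y$ with one basepoint $w$, strongly admissible for the spin$^c$ structure $\s$. After stabilizing, we take all diagrams to have genus at least three. Let $\x$ represent $\s$ and put $G=\pi_2(\x,\x)$. The Maslov index is even on $G$ and equals $2$ on $[\Sigma]$. Hence $G=G_0\oplus\Z[\Sigma]$, where $G_0$ consists of the classes of index zero. Taking the $\alpha$--boundary identifies $G_0$ with the intersection in $H_1(\Sigma)$ of the spans of the $\alpha$--curves and of the $\beta$--curves, that is, with $H_2(Y)$.

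The totally twisted complex $\underline{\rm CF}^\infty(\DD,\s)$ is free over $\Z[G]$, with $U$ corresponding to $[\Sigma]$. We allow a coherent system to orient $[\Sigma]$ either way. This orientation is fixed by a convention in \cite{OS1}, and reversing it replaces $U$ by $-U$. Up to equivalence, two coherent systems differ by a character $G\to\{\pm1\}$, and their twisted complexes differ by the corresponding automorphism of $\Z[G]$.

By \cite[Theorem~10.12 and the remark following it]{OS2}, the homology of the twisted complex is $\Z[U,U^{-1}]$, and the preferred system is the one for which $G_0$ acts trivially on it. For a local system, then, $G_0$ acts through a character
\[
\chi_{\DD,\s}\colon H_2(Y)\to\{\pm1\}.
\]
By \eqref{eq:twist}, the two local systems give the same character and orient $[\Sigma]$ oppositely. It remains to prove that $\chi_{\DD,\s}$ is trivial.

To compare different diagrams we use a common coefficient ring. Put $R=\Z[H_1(\Ta)]$ and mark a point on each $\alpha$--curve. A disk or a triangle gets the weight $e^aU^{n_w}$, where $a\in H_1(\Ta)$ records the signed passages of its boundary through the marked points. Let ${\rm CF}^\infty(\DD,\s;R)$ be the resulting complex. It is obtained from the totally twisted one by the free ring extension $\Z[G]\subset R[U^{\pm1}]$. So its homology is a nonzero free $\Z[U^{\pm1}]$--module. For $h\in H_2(Y)\subset H_1(\Ta)$, the element $e^h$ acts on it as $\chi_{\DD,\s}(h)$ times a power of $U$.

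\begin{lemma}\label{lem:transfer}
Let $\DD$ and $\DD'$ be diagrams of $Y$ and $Y'$ with the same $\alpha$--curves. Consider a continuation map from $\HF^\infty(\DD,\s;R/2)$ to $\HF^\infty(\DD',\s';R/2)$, or the triangle map of a handle slide, or the triangle map of a 2--handle in one spin$^c$ structure. If this map is nonzero, then $\chi_{\DD,\s}$ and $\chi_{\DD',\s'}$ agree on $H_2(Y)\cap H_2(Y')\subset H_1(\Ta)$.
\end{lemma}

\begin{proof}
We first lift the map to $\Z$. The strips counted by a continuation map are framed, so the local system orients them. For a triangle map we use (A2), and we need an integral lift of the top class $\Theta$ in $\HF^-$ of a connected sum of copies of $S^1\times S^2$. In the standard diagram, for degree reasons, only bigons contribute to the boundary of the top generator. They come in pairs with vectors $e_i$ and $-e_i$, and cancel by \eqref{eq:S0}. So the top degree part of $\HF^-$ is $\Z$. By (A1) this holds in any admissible diagram, and a generator reduces to $\Theta$ modulo $2$.

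The lifted map is $R[U^{\pm1}]$--linear. Both integral homologies are torsion free, so the map modulo $2$ is the reduction of the integral map on homology. The latter is therefore nonzero. It is a map of free $\Z[U^{\pm1}]$--modules that intertwines multiplication by $\chi_{\DD,\s}(h)U^k$ with multiplication by $\chi_{\DD',\s'}(h)U^{k'}$. These two monomials must be equal.
\end{proof}

\begin{lemma}\label{lem:chiY}
The character $\chi_{\DD,\s}$ depends only on $Y$.
\end{lemma}

\begin{proof}
Changes of almost complex structure, isotopies and handle slides through strongly admissible diagrams induce isomorphisms modulo $2$ with twisted coefficients \cite[Section~8]{OS2}. By Lemma~\ref{lem:transfer} they preserve $\chi$. When the $\alpha$--curves move, we apply the lemma with the roles of the two sets of curves exchanged.

Under a stabilization the twisted complexes are identified, provided the new diagram carries the induced orientation system \cite[Section~10]{OS1}. On classes with $n_w=0$ the linearized operator only gains a constant summand. So on these classes the induced system is the local one, by Lemma~\ref{lem:formal}. If $\s$ is torsion, then $n_w$ vanishes on $G_0$, and stabilization preserves $\chi$. Any two strongly $\s$--admissible diagrams are connected by the above moves \cite[Section~7]{OS1}. Hence, for a fixed torsion structure $\s_0$, the character $\chi_Y=\chi_{\DD,\s_0}$ is independent of $\DD$.

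Now let $\s$ be arbitrary. Put a second point $w'$ next to $w$, and apply to the $\beta$--curves the isotopy that pushes $w'$ around a loop $\zeta\subset\Sigma\setminus\{w\}$. Then restore strong $\s$--admissibility by winding away from both points \cite[Section~5]{OS1}. The new diagram is isotopic to $\DD$, so it has the same character. The knot determined by $w$ and $w'$ is homologous to $\pm\zeta$, so $\s_{w'}(\x)-\s_w(\x)=\pm{\rm PD}[\zeta]$. Choose $\zeta$ so that the generators with $\s_w(\x)=\s$ have $\s_{w'}(\x)=\s_0$.

Strong admissibility says exactly that no nonzero element of $G_0$ has a nonnegative domain. This condition does not involve the basepoint. Neither does the complex over $\Z[G]$, nor the identification $G_0\cong H_2(Y)$. Replacing $w$ by $w'$ therefore shows that $\chi_{\DD,\s}=\chi_Y$.
\end{proof}

\begin{lemma}\label{lem:surgery}
Let $Y'$ be obtained from $Y$ by surgery on a framed knot $K$, and let $h\in H_2(Y\setminus K)$. Then $\chi_Y(h)=\chi_{Y'}(h)$.
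\end{lemma}

\begin{proof}
Complete $Y_1=Y$ and $Y_2=Y'$ to a surgery triad $Y_1,Y_2,Y_3$, presented by diagrams with common $\alpha$--curves. The class $h$ gives one and the same element of $H_1(\Ta)$ for all three manifolds. The groups $N_i=\HF^+(Y_i;R/2)$ form an exact triangle, whose maps are the sums over spin$^c$ structures of the 2--handle maps. This is the surgery triangle of \cite[Section~4]{OSbr} with a coefficient system on $\Ta$. The proof given there applies unchanged, because its model computations do not involve $\Ta$; compare \cite{AP}.

Let $I_i\subset N_i$ be the image of $\bigoplus_\s\HF^\infty(Y_i,\s;R/2)$. Then $UI_i=I_i$. Also $I_i\neq0$, since for torsion $\s$ the groups $\HF^\infty$ and $\HF^+$ agree in high degrees. The quotient $N_i/I_i$ is killed by a power of $U$. Indeed, only finitely many $\s$ contribute to it, and each contributes the $U$--torsion of $\HF^-$, which is finitely generated over the Noetherian ring $(R/2)[U]$.

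Call the map $N_i\to N_{i+1}$ \emph{essential} if it is nonzero on $I_i$. Suppose that neither the map into $N_i$ nor the map out of it is essential. By exactness, $I_i$ then lies in the image of $N_{i-1}/I_{i-1}$, so it is killed by a power of $U$. This contradicts $UI_i=I_i\ne0$. Hence at least two of the three maps are essential.

If a map is essential, then its component in some spin$^c$ structure is nonzero on $I_i$. The maps on $\HF^+$ and on $\HF^\infty$ are compatible \cite{OS4}. So the corresponding map on $\HF^\infty$, computed in a strongly admissible triple, is nonzero. By Lemmas~\ref{lem:transfer} and~\ref{lem:chiY} we get $\chi_{Y_i}(h)=\chi_{Y_{i+1}}(h)$. Two such equations show that all three values agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
It suffices to show that $\chi_Y(h)=1$ when $h$ is represented by a connected embedded surface. If the surface has positive genus, push a nonseparating curve off it and do surgery with the surface framing. In the new manifold the surface compresses to a connected surface of smaller genus. By Lemma~\ref{lem:surgery} we may therefore assume that it is a sphere.

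If the sphere separates, then $h=0$. Otherwise $Y=Y''\#(S^1\times S^2)$ and $h=[S^2]$. Further surgeries turn $Y''$ into $S^3$, so we may assume $Y=S^1\times S^2$. In the standard diagram the two bigons have opposite signs by \eqref{eq:S0}. Up to a unit, the twisted differential is then $\partial\x^+=(1-e^h)\x^-$, and $\partial^2=0$ forces $\partial\x^-=0$. So $e^h$ acts trivially on homology.
\end{proof}

\subsection{Nice diagrams}

\begin{prop}\label{prop:nice}
Let $\DD$ be a nice diagram and $S$ a sign assignment. A map of the form $\x\mapsto\pm\x$ identifies the combinatorial complex of $\DD$ with the analytic complex defined by the positive local orientation system.
\end{prop}

\begin{proof}
Nice diagrams are weakly admissible \cite[Section~3]{LMW}. The analytic differential counts exactly the empty bigons and rectangles, and each has a unique holomorphic representative $u$, which persists under small perturbations of $\Sym^n(j)$; see \cite[Section~3]{SW} and \cite{nice}. By Section~\ref{ss:examples} its sign is $S(u)=S_0(\phi)$. By Lemma~\ref{lem:S0} and \cite[Theorem~1.1]{OSS}, the assignments $S$ and $S_0$ are gauge equivalent.
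\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
After removing disks around the basepoints, $\DD$ is a sutured diagram for the complement of $b$ balls in $Y$. By Proposition~\ref{prop:nice} and (A1), the group $\HFt(\DD;\Z)$ depends only on $Y$ and $b$. For $b=1$ nice diagrams exist \cite{SW}, and by Theorem~\ref{thm:two} the group is $\HFa(Y;\Z)$.

To increase $b$, work inside a basepoint region of a nice diagram. Add two small circles $\alpha_{n+1}$ and $\beta_{n+1}$ that meet twice and both enclose a new basepoint. The diagram stays nice, and each generator acquires two extensions. With the lifts $\widetilde X$ and $e_{n+1}\widetilde X$, each of the two families of extensions spans a copy of the old complex. The two new bigons have vectors $\pm e_{n+1}$ and cancel. So the homology is tensored with $\Z\oplus\Z$, which proves the displayed formula.

The same computation applies to two isotopic curves on a new handle attached inside the basepoint region. It gives $\HFa(Y\#(S^1\times S^2);\Z)\cong\HFa(Y;\Z)\otimes(\Z\oplus\Z)$. This is the rule by which the definition of $\HFa_{\rm st}(Y;\Z)$ in \cite{OSS} treats $S^1\times S^2$ summands, so the last statement follows.
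\end{proof}

\section{Classification and computation of local orientation systems}\label{sec:four}

\subsection{Existence and uniqueness}
The bundle of a framed strip has a trivialization in which $\fa=I$, and the choice of it is contractible. The operators form a convex set. So the space of framed strips from $X$ to $X'$ has the homotopy type of the space of paths in ${\rm GL}_n(\C)$ with fixed ends. Since $\pi_1{\rm GL}_n(\C)=\Z$, its components are classified by the index, which takes every value congruent to $|X|+|X'|$ modulo $2$. Since $\pi_2{\rm GL}_n(\C)=0$, each component is simply connected.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For existence, fix an oriented strip $(L,\omega_L)$ of index two from $I$ to $I$. Let $\mathfrak O_X$ be the set of oriented strips from $I$ to $X$, modulo deformation and the relation $(D,\omega)\sim(L\#D,\omega_L\wedge\omega)$. By the preceding paragraph it has two elements. These sets form a double cover of $\On$, because the terminal end of a strip can be moved along any path. Define $T$ by gluing on the right. Associativity of gluing shows that $T$ is well defined and satisfies the axioms.

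Now take any system. The sign $T_vT_v$ is locally constant in $(X,v)$. It is unchanged by $v\mapsto-v$, since $T_{-v}=-T_v$. It is unchanged by $X\mapsto Xr_v$, as we see by conjugating with $T_v$. So it is constant. The factor \eqref{eq:twist} is multiplicative under gluing and reverses this sign. It is therefore enough to show that the positive system is unique and has the stated form.

We construct an isomorphism of covers $\Phi\colon\Pin(n)\to\mathfrak O$ such that
\begin{equation}\label{eq:Phi}
\Phi(\widetilde Xv)=T_v\Phi(\widetilde X).
\end{equation}
For $n=1$ this is immediate. Let $n\geq2$ and $o\in\mathfrak O_I$. As $v$ runs along a half circle from $e_1$ to $-e_1$, the point $T_vT_{e_1}o$ runs from $o$ to $-o$. Hence $\mathfrak O$ is connected over ${\rm SO}(n)$, and we can choose an isomorphism $\Phi$ on $\Spin(n)$. Extend it to $\Pin(n)$ by imposing \eqref{eq:Phi} for $v=e_1$ and $\widetilde X\in\Spin(n)$. Since $\Spin(n)\times S^{n-1}$ is connected, \eqref{eq:Phi} holds for all $v$ and all $\widetilde X\in\Spin(n)$. It holds for the other $\widetilde X$ because $v^2=1$ and $T_vT_v=1$.

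Finally, the maps $T_v$ determine $T$. Given $D$, glue crossings to it until the index $k$ is positive. By moving the terminal end, the result can be deformed to a concatenation of $k$ crossings. Axioms (1)--(3) then determine $T(D,\omega)$.
\end{proof}

The last paragraph also shows that $\gamma$ is the only lift of $X^{-1}X'$ that is odd in $\omega$, continuous and multiplicative, and satisfies $\gamma(Q_v,\omega_v)=v$. We always give an invertible operator its tautological orientation. A constant strip has $\gamma=1$, since gluing it to itself reproduces it.

\begin{lemma}\label{lem:formal}
A constant orthogonal change of the frame $\fb$ does not change $\gamma$. A constant orthogonal change of $\fa$ acts on $\gamma$ by the corresponding automorphism of the Clifford algebra. Adding a constant summand does not change $\gamma$. If $D_1$ and $D_2$ are surjective, then
\[
\gamma(D_1\oplus D_2,\omega_1\wedge\omega_2)=\gamma(D_1,\omega_1)\,\gamma(D_2,\omega_2).
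\]
\end{lemma}

\begin{proof}
The first three operations commute with gluing and take crossings to crossings. So the first three claims follow from the characterization of $\gamma$. For the last, translate $D_1$ far to the left. This deforms $D_1\oplus D_2$ to $(D_1\oplus{\rm const})\#({\rm const}\oplus D_2)$ and respects the splitting of the kernel.
\end{proof}

\subsection{Adding a pole}
Let $E$ be a holomorphic framed strip with surjective operator and orientation $\omega$. We enlarge $E$ to a bundle $E'$ by allowing a simple pole at a point $q$, with residue in a given complex line of $E_q$. The operator of $E'$ is again surjective.

If $q$ is an interior point, we keep the frames. The kernel grows by a complex line, with orientation $\omega_\C$. If $q$ lies on $s=0$, we take the line spanned by $\fa(q)v$ for a unit vector $v\in\R^n$. To frame $E'$, we multiply $\fa v$ by a nowhere zero real function that equals $1/(t-q)$ near $q$ and tends to $\pm1$ as $t\to\pm\infty$. We leave $\fa|_{v^\perp}$ and $\fb$ unchanged. The kernel grows by a section $\xi$ with residue $\fa(q)v$.

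\begin{lemma}\label{lem:pole}
In the boundary case $\gamma(E',\xi\wedge\omega)=v\,\gamma(E,\omega)$. In the interior case $\gamma(E',\omega_\C\wedge\omega)=\gamma(E,\omega)$.
\end{lemma}

\begin{proof}
Both claims are invariant under deformations of $q$, of the line, and of $E$ through surjective strips. So we may assume that $E$ is constant on its negative end, that $q$ lies far out on this end, and that the line is $\C v$ with $v$ real. Put $\vartheta_q(z)=\tanh(\pi(z-q)/4)$.

Let $q$ be real. Then $\vartheta_q$ has a simple zero at $q$ and no other zero or pole in $Z$. It is real on $s=0$, and $i\vartheta_q(t+i)=-\kappa(t-q)$. Multiply the $v$--component of sections by $\vartheta_q$, cut off to $1$ far to the right of $q$. Up to an exponentially small change of the operator, this identifies $E'$ with $Q_v\#E$. The kernel element $\nu_0(z-q)v$ of the crossing corresponds to a section whose residue is a positive multiple of $v$. This proves the first claim.

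For interior $q$ multiply instead by $\vartheta_q\vartheta_{\bar q}$, and extend sections across $s=0$ by reflection. Let $q$ and $\bar q$ collide and then separate into real points $q_1<q_2$. This gives a continuous family of surjective strips. Write the polar part of a section as $(cz+c')v$ divided by the monic quadratic that vanishes at the two poles. Then $(c,c')$ are continuous real coordinates on the new part of the kernel. In terms of the residue $\rho$ at $q$, and of the residues $\rho_1,\rho_2$ at $q_1,q_2$,
\[
\frac{\partial(c,c')}{\partial(\re\rho,\im\rho)}=-4\im q<0,\qquad
\frac{\partial(c,c')}{\partial(\rho_1,\rho_2)}=q_2-q_1>0 .
\]
So $\omega_\C$ deforms to $-\xi_1\wedge\xi_2$, where $\xi_l$ has a single pole, at $q_l$, with residue $v$. Apply the first claim at $q_2$ and then at $q_1$, where the frame vector has been reversed. We get $\gamma(E',\xi_1\wedge\xi_2\wedge\omega)=(-v)v\,\gamma(E,\omega)=-\gamma(E,\omega)$, and the second claim follows.
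\end{proof}

\subsection{Branched covers}\label{ss:covers}
Add the two corners $t=\pm\infty$ to $Z$, with local coordinates $e^{\mp\pi z}$. The result is a closed disk $\Delta$. Let $p\colon F\to\Delta$ be a connected holomorphic branched cover of degree $m$, and let $B\subset F$ be a finite set. The line bundle $\mathcal O(B)$ has a real boundary condition, given by the functions that are real on $\partial F$. Label the $\alpha$--arcs and the $\beta$--arcs of $\partial F$, that is, the arcs over $s=0$ and over $s=1$. Frame the boundary condition over each closed arc, so that the two frames at each corner agree up to sign. Then
\[
E(F,B)=p_*\mathcal O(B)\otimes Q
\]
is a framed strip of power $m$, where $Q$ is the crossing of power one. Its matrix $X^{-1}X'$ is minus the holonomy of the frames of $p_*\mathcal O(B)$ around $\partial\Delta$. Division by $\nu_0$ identifies its kernel with the space $V(B)$ of meromorphic functions on $F$ that are real on $\partial F$ and have at most simple poles on $B$.

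Let $P(B)$ be the space of polar parts. It has a real residue for each boundary point of $B$, taken in a local coordinate that increases along $\partial F$, and a complex residue for each interior point. By Riemann--Roch the index of $E(F,B)$ is $1-b_1(F)+\dim P(B)$.

For $\rho\in P(B)$, the Dirichlet problem gives a multivalued meromorphic function with polar part $\rho$, whose imaginary part $\psi_\rho$ is single valued and vanishes on $\partial F\setminus B$. Let $\Pi(\rho)\in H^1(F;\R)$ be its class of periods. Then
\[
0\to\R\to V(B)\to P(B)\xrightarrow{\ \Pi\ }H^1(F;\R)
\]
is exact. By the index formula, $E(F,B)$ is surjective exactly when $\Pi$ is.

We keep the notation $C_j$, $k_j$, $\gamma_j$ of Section~\ref{ss:formula}, with the boundary points of $B$ in the role of the tips. Now $\eta$ is the sign of the function $1$ relative to the frame at the base corner, which we take outside $B$. Orient $P(B)$ by the residues, in the order specified there, and $H^1(F;\R)$ by the periods over \eqref{eq:cycles}. Denote these orientation forms by $\Omega_P$ and $\Omega_H$. If $\Pi$ is onto, orient its kernel by the form $\Omega_K$ with $\Omega_K\wedge\Pi^*\Omega_H=\Omega_P$. Let $\omega_B$ be the orientation of $V(B)$ given by the orientation of $\ker\Pi$ followed by the function $1$.

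\begin{lemma}\label{lem:disk}
If $F$ is a disk, then $\gamma_1$ is well defined and $\gamma(E(F,B),\omega_B)=\gamma_1$.
\end{lemma}

\begin{proof}
First let $B=\emptyset$, and put $\gamma_0=\gamma(E(F,\emptyset),1)$. Let $\eta_i$ be the sign of $1$ relative to the frame on the $i$th $\alpha$--arc, and let $v=\sum\eta_ie_i/\sqrt m$. We claim that the vector part of $\gamma_0$ is a positive multiple of $v$.

By Lemma~\ref{lem:formal} we may take every frame to be the function $1$. Identify $F$ and $\Delta$ with unit disks, with coordinates $y$ and $\zeta$. The Blaschke products of degree $m$ form a connected set, so we may assume that $p$ is $\zeta=y^m$. Write a section as $\sum_{l=0}^{m-1}y^l\xi_l(\zeta)$. The boundary condition says that $\xi_0$ is real and that $\zeta\xi_{m-l}=\bar\xi_l$ for $0<l<m$. The real discrete Fourier transform is a constant orthogonal change of the frames. It splits $E(F,\emptyset)$ into summands of three kinds.
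\begin{enumerate}
\item The summand $l=0$ is the crossing in the direction $v$. It contributes $v$.
\item If $m$ is even, the summand $l=m/2$ has rank one and index zero. All such strips are invertible \cite[Section~11]{Sei}, and they deform to constant strips. It contributes $1$.
\item For $0<l<m/2$ there is an invertible summand of rank two. Its frame coordinates on each edge are the real and imaginary parts of a branch of $\zeta^\lambda\xi_l$, with $\lambda=l/m$.
\end{enumerate}
In the third case let $\lambda$ vary in $(0,1)$. The operator does not change, and $X^{-1}X'$ is a rotation through $\pm(2\pi\lambda-\pi)$. The scalar part of a lift of this rotation never vanishes. For $\lambda=1/2$ the strip splits into two summands of the second kind, so its $\gamma$ is $1$. Hence the scalar part is positive for every $\lambda$. By Lemma~\ref{lem:formal}, $\gamma_0$ is $v$ times an element of $\Spin(v^\perp)$ with positive scalar part. This proves the claim.

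Now let $B$ be arbitrary. By Lemma~\ref{lem:pole} its interior points can be ignored. Let $q_1,\dots,q_k$ be its boundary points, in the boundary order from the base corner. Let $\xi_l$ have a single pole, at $q_l$, with positive residue. Then $\omega_B=\xi_k\wedge\dots\wedge\xi_1\wedge1$.

Slide the points backwards onto the $\alpha$--arc that begins at the base corner, and call this arc number $1$. This is a deformation through surjective framed strips, even when a point passes a corner, because $\mathcal O(B)$ varies continuously over the closed disk. Just after $q_l$, the sign of $1$ relative to the frame is $(-1)^{k-l}\eta_1$, where $\eta_1$ is the sign after $q_k$. Removing $q_1,\dots,q_k$ in turn by Lemma~\ref{lem:pole} gives
\[
\gamma(E(F,B),\xi_1\wedge\dots\wedge\xi_k\wedge1)=(-1)^{k(k-1)/2}(\eta_1e_1)^k\gamma_0 .
\]
Therefore $\gamma(E(F,B),\omega_B)=(\eta_1e_1)^k\gamma_0$. If $k$ is even, then $\eta_1=\eta$, and by the claim the coefficient of $\eta e_1$ is positive. If $k$ is odd, the scalar part is a positive multiple of $\langle\eta_1e_1,v\rangle>0$. In both cases we have found $\gamma_1$.
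\end{proof}

The definition of $\gamma_j$ involves only the circle $C_j$ and its frames. So the lemma shows that $\gamma_j$ is well defined for every $F$.

\begin{prop}\label{prop:cover}
If $E(F,B)$ is surjective, then
\[
\gamma(E(F,B),\omega_B)=(-1)^{\sum_j(j-1)(k_j+1)}\,\gamma_1\cdots\gamma_r .
\]
\end{prop}

\begin{proof}
Adding an interior point to $B$ replaces $\omega_B$ by $\omega_\C\wedge\omega_B$. By Lemma~\ref{lem:pole} this changes neither side. We add enough interior points that all the strips below are surjective. Both sides are then invariant under deformations of the cover and of the interior points.

\emph{Degeneration to disks.} Let $\Delta_1,\dots,\Delta_r$ be disks simply branched over $\Delta$, with $\partial\Delta_j=C_j$ as covers of $\partial\Delta$. We join them by nodes lying over distinct points that are not branch values. For each $j\geq2$, a node $n_j$ joins $\Delta_j$ to $\Delta_1$. Further nodes $m_1,\dots,m_g$ join $\Delta_2$ to $\Delta_1$, or join two sheets of $\Delta_1$ if $r=1$. At each node let $y'$ be the coordinate on the first named branch and $y''$ the coordinate on the second, so that $p={\rm const}+y'+y''$. Smoothing the nodes by $y'y''=\tau>0$ gives a connected cover $F_\tau$ with the same boundary and the same genus as $F$.

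The braid group acts transitively on the tuples of transpositions that generate the symmetric group and have a given length and product \cite{Kl}. So we can deform $F$ to $F_\tau$ by moving branch values, after first making them simple. Distribute the interior points of $B$ so that each $\Delta_j$ receives many of them.

The bundles $p_*\mathcal O_{F_\tau}(B)$ form a continuous family for $\tau\geq0$, with local basis $1,\,y'-y''$ at a node. Let $\widetilde V$ be the direct sum of the kernels for the disks $\Delta_j$. For a node $e$, let $J_e\colon\widetilde V\to\C$ be the value on the first branch minus the value on the second. The kernel $V_0$ at $\tau=0$ is the common zero set of the $J_e$.

The sum of the strips of the $\Delta_j$ is obtained from the strip at $\tau=0$ by one interior enlargement for each node. So by Lemma~\ref{lem:pole}, an orientation of $V_0$ has the same $\gamma$ as the orientation of $\widetilde V$ obtained by appending the complex coordinates $J_e$. By Lemmas~\ref{lem:formal} and~\ref{lem:disk}, the value $\gamma_1\cdots\gamma_r$ belongs to the orientation
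\begin{equation}\label{eq:first}
R_1\wedge c_1\wedge R_2\wedge c_2\wedge\dots\wedge R_r\wedge c_r\wedge\Omega_{\rm int}
\end{equation}
of $\widetilde V$. Here $R_j$ is the ordered product of the $k_j$ residues on $C_j$. The coordinate $c_j$ is the real part of the value at a fixed point of $\Delta_j$. The form $\Omega_{\rm int}$ is the complex orientation of the interior residues.

\emph{The limit of the periods.} Fix $\rho\in P(B)$, and let $\xi\in\widetilde V$ have polar part $\rho$. As $\tau\to0$, the harmonic functions $\psi_\rho$ on $F_\tau$ stay bounded away from the poles. Otherwise, by the maximum principle, a rescaled subsequence would converge to a nonzero bounded harmonic function on the disks with zero boundary values. The singularities of any limit at the nodes are removable. Hence $\psi_\rho$ converges to $\im\xi$ away from the nodes.

On the neck of a node $e$, the multivalued function with imaginary part $\psi_\rho$ is $i\lambda\log y'$ plus power series in $y'$ and $y''$, with $\lambda$ real. Averaging $\psi_\rho$ over the two ends of the neck gives $\lambda|\log\tau|\to\im J_e(\xi)$. So the period over the counterclockwise circle $\delta_e$ in the $y'$--plane is
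\[
-2\pi\lambda=-\frac{2\pi}{|\log\tau|}\bigl(\im J_e(\xi)+o(1)\bigr).
\]
Let $A_i$ pass through the neck of $m_i$ from the first branch to the second, along $y'>0$. If $r\ge2$, let it return through the neck of $n_2$ in the same way. Its period converges to $\re J_{m_i}(\xi)-\re J_{n_2}(\xi)$, where the last term is omitted if $r=1$. The curve $A_i$ enters the neck radially inwards, so we can take $A_i^*=-\delta_{m_i}$. Correcting the $A_i$ by multiples of the $A_l^*$ makes the basis symplectic and does not change the orientation. Finally, $C_j$ is homologous to $\delta_{n_j}$ modulo the $A_i^*$.

It follows that, after its components are rescaled by positive numbers, $\Pi$ converges to a surjection with kernel $V_0/\R$. The form $\Pi^*\Omega_H$ becomes $\pi_2\wedge\dots\wedge\pi_r\wedge\Omega'$, where
\[
\pi_j=-\im J_{n_j},\qquad \Omega'=\bigwedge_i(\re J_{m_i}-\re J_{n_2})\wedge\im J_{m_i}.
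\]

\emph{Comparison of the orientations.} The limit of $\omega_B$ is the orientation $\Omega_K\wedge c_1$ of $V_0$. Append the complex coordinates $J_e$ to it. We have $\re J_{n_j}\wedge\im J_{n_j}=\pi_j\wedge\re J_{n_j}$, and $\re J_{n_j}$ equals $c_j-c_1$ plus a function of the polar part. So the resulting orientation of $\widetilde V$ is
\begin{equation}\label{eq:second}
\Omega_K\wedge c_1\wedge\pi_2\wedge c_2\wedge\dots\wedge\pi_r\wedge c_r\wedge\Omega'.
\end{equation}
Now move all the $c_j$ to the right. Then \eqref{eq:first} becomes $\Omega_P\wedge c_1\wedge\dots\wedge c_r$ with the sign $(-1)^{\sum(j-1)k_j}$, and \eqref{eq:second} becomes the same form with the sign $(-1)^{\sum(j-1)}$. The product of these two signs is the one in the statement.
\end{proof}

\subsection{The sign formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The tangent space of $\Sym^n(\Sigma)$ at a divisor $\mathfrak d$ is $H^0(\mathcal O(\mathfrak d)|_{\mathfrak d})$. Since the curve is embedded, $u^*T\Sym^n(\Sigma)$ is therefore the direct image on $Z$ of its normal bundle. The trivial strips give constant summands, which we discard by Lemma~\ref{lem:formal}.

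On $F$, the section $\partial_tu$ corresponds to the normal field $\nu$ induced by translation. It has simple zeros exactly on the set $B$ of critical points of $f$. Its rate of decay is exactly $e^{-\pi|t|/2}$, because the corners are convex. So $\xi\otimes\nu_0\mapsto\xi\nu$ identifies $E(F,B)$ with $D_u$, and takes the function $1$ to $\partial_tu$. On an $\alpha$--arc $\nu$ is the velocity of $f$, so the two definitions of $\eta$ agree.

Since $u$ is regular of index one, $\Pi$ is an isomorphism. The orientation $\omega_B$ is then $\operatorname{sgn}\det\Pi$ times the orientation given by the function $1$. Suppose that exactly the first $d$ circles have $k_j$ even. The sign in Proposition~\ref{prop:cover} is $(-1)^{d(d-1)/2}$. The elements $\gamma_j$ involve disjoint sets of basis vectors, and exactly the first $d$ of them are odd. So this is also the sign that arises from reversing their order. Thus
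\[
\gamma(u)=\operatorname{sgn}\det\Pi\cdot\gamma_r\cdots\gamma_1 .
\]

It remains to compare $\Pi$ with $d\Per$. On the deformed surfaces let $p$ denote the multivalued holomorphic function with imaginary part $\theta$. Let $\dot p$ be its first variation at fixed values of $f$. Its periods are the variation of $\Per$. Its imaginary part is single valued and vanishes on the boundary, and it is bounded at the corners. Hence $d\Per$ is $\Pi$ applied to the polar part of $\dot p$.

Near a tip choose coordinates in which the curve is the real axis, $F$ is the upper half of the $y$--plane, and $f=c\pm y^2$. Lengthening the slit at unit speed means $\dot c=\mp1$. At fixed $f$ this gives $\dot y=1/(2y)$, so
\[
\dot p=\frac{p'(0)}{2y}+O(1).
\]
The derivative $p'(0)$ is positive on an $\alpha$--arc and negative on a $\beta$--arc. So the residue is a positive multiple of the variation of the coordinate that we attached to the tip. At an interior critical point, with $f=c+y^2$, the same computation gives the residue $-p'(0)\dot c/2$. Here $p'(0)\ne0$, because the curve is embedded. Thus $d\Per$ is the composition of $\Pi$ with an orientation preserving isomorphism onto $P(B)$, and the theorem follows.
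\end{proof}

\end{document}
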